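# Kolmogorov widths of Navier–Stokes flows and a priori convergence of reduced order models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that all solutions of the two-dimensional Navier–Stokes equations with bounded initial energy stay, for all $t\ge1$, within $C\exp(-c\log^2 n)$ of a single $n$-dimensional linear space. On the global attractor the bound is $C\exp(-c\log^3 n)$. This holds for velocity and pressure, at any viscosity, on any bounded Lipschitz domain and for any steady $L^2$ force. It is uniform over Galerkin and pressure-stabilized discretizations. We deduce a priori convergence rates for POD models, and we construct reduced models that remain accurate on arbitrarily late time windows. We also prove that compact invariant sets of smooth maps with compact derivative have thickness exponent zero. This settles a conjecture of Ott, Hunt and Kaloshin for smooth parabolic dynamics.

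## 1. The problem and what was known

Rubino [1] bounds the error of a stabilized velocity–pressure reduced model by the discarded eigenvalues of the proper orthogonal decomposition (POD). Like the related estimates [2–4], the bound concerns the training interval and does not show that these eigenvalues are small. The uniform-in-time bounds of [5] use continual assimilation of data from the true flow.

Whether reduction can succeed at all is measured by the Kolmogorov width
$$d_n(K)=\inf_{\dim E\le n}\ \sup_{x\in K}\operatorname{dist}(x,E)$$
of the set $K$ of flow states. The best upper bounds we know come from two sources.

**Spatial smoothness.** On the torus with analytic forcing, the attractor has widths $O(e^{-c\sqrt n})$ [6]. Sobolev bounds give algebraic rates, so smooth data give every algebraic rate [7]. For steady flow in polygons with small, weighted-analytic data, Romor, Pichi, Stabile, Rozza and Schwab obtain $O(e^{-cn^{1/3}})$ [8]. For an $L^2$ force or a general Lipschitz boundary, smoothness gives only a low algebraic rate, comparable to that of a finite element mesh.

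**Holomorphy.** Cohen and DeVore [9] showed that holomorphic maps preserve algebraic decay of widths, up to a loss of about one power. Li and Zhang [10] made the loss arbitrarily small. They also showed that widths $e^{-cn^\gamma}$ become $\exp(-c\log^{1+\gamma}n)$, and that this is sharp. These theorems transfer decay from a compact set of data, and a ball of initial data is not compact. One could alternate the algebraic result of [10] with parabolic smoothing to reach any fixed algebraic rate, but this gives no explicit rate beyond that.

The same question arises in dynamical systems. Let $n(\varepsilon)$ be the least $n$ with $d_n(K)<\varepsilon$. The *thickness exponent* of Hunt and Kaloshin [11] is
$$\tau(K)=\limsup_{\varepsilon\to0}\frac{\log n(\varepsilon)}{\log(1/\varepsilon)}.$$
It is at most the upper box dimension $\dim_BK$. Ott, Hunt and Kaloshin [12] conjectured that it vanishes for many attractors of mathematical physics. Pinto de Moura and Robinson [13] gave a partial answer, with Lipschitz graphs in place of linear spaces. They noted that for Navier–Stokes, zero thickness was known only for smooth forces. For lower bounds on widths of attractors, see [14].

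## 2. Results

### Setting

Let $\Omega\subset\mathbb R^2$ be a bounded Lipschitz domain and let $\nu>0$. Write $(\cdot,\cdot)$ and $|\cdot|$ for the $L^2$ product and norm, and put
$$b(u,v,w)=\tfrac12[(u\cdot\nabla v,w)-(u\cdot\nabla w,v)].$$
The *full model* for $(u,p)\in Y\times Q$ is
$$
\begin{aligned}
(u',v)+\nu(\nabla u,\nabla v)+b(u,u,v)-(p,\operatorname{div}v)&=(f,v)&&\forall v\in Y,\\
(\operatorname{div}u,q)+s(p,q)&=0&&\forall q\in Q.
\end{aligned}\tag{1}
$$
We allow two cases.

* The Navier–Stokes equations: $Y=H_0^1(\Omega)^2$, $Q=L^2_0(\Omega)$ and $s=0$.
* Any finite-dimensional $Y\subset H_0^1(\Omega)^2$ and $Q\subset L^2(\Omega)$, with any symmetric form $s\ge0$. This includes the scheme of [1] in continuous time, with or without its penalty term.

Give $Y$ the norm $|\nabla v|$. Measure pressures by
$$|q|_Q^2=\|(q,\operatorname{div}\cdot)\|_{Y'}^2+s(q,q),$$
after factoring out pressures of norm zero. In the first case this norm is equivalent to the $L^2$ norm. For a stable or stabilized discretization, the inf-sup condition says that it controls the $L^2/\mathbb R$ norm.

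Let $X$ consist of those $v\in Y$ for which some $\pi_v\in Q$ satisfies $(\operatorname{div}v,q)+s(\pi_v,q)=0$ for all $q\in Q$. Put
$$a(u,v)=\nu(\nabla u,\nabla v)+s(\pi_u,\pi_v),\qquad \|v\|^2=a(v,v).$$
Eliminating the pressure from (1) gives
$$(u',v)+a(u,v)+b(u,u,v)=(f,v)\qquad\forall v\in X.\tag{2}$$

The *reduced model* on a finite-dimensional space $Z\subset X$ is (2) with $Z$ in place of $X$. We denote its solutions by $z$. If $Z$ is spanned by velocity snapshots, this is the model of [1] with pressure space spanned by the corresponding pressure snapshots.

We recover the pressure by least squares, following [15]. Set
$$\ell_z(v)=(z'-f,v)+\nu(\nabla z,\nabla v)+b(z,z,v).$$
Given $Q_r\subset Q$, let $p_r(t)\in Q_r$ minimize
$$\|\ell_z-(q,\operatorname{div}\cdot)\|_{Y'}^2+s(q-\pi_z,q-\pi_z).$$

The steady force $f$ ranges over a bounded subset $\mathcal F$ of a finite-dimensional subspace of $L^2(\Omega)^2$. Fix any $R\ge\sup_{\mathcal F}|f|/(\nu\lambda_\Omega)$, where $\lambda_\Omega$ is the first Dirichlet eigenvalue. Unless stated otherwise, a *solution* has $f\in\mathcal F$ and $|u(0)|\le R$. Taking all solutions together, define
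$$\mathcal M_T=\{u(t):t\ge T\},\qquad \mathcal P_T=\{p(t):t\ge T\}.$$

The positive constants $C,c$ may change from line to line. They depend only on $\Omega,\nu,\mathcal F,R$ and on any indicated parameter. **They do not depend on $Y,Q,s,Z$ or $T$.** With this convention, write
$$\delta_T(n)=C\exp\big(-c\min\{T,\log n\}\log^2n\big).$$

### Statements

**Theorem 1 (widths).** For all $T\ge1$ and $n\ge2$,
$$d_n(\mathcal M_T;\|\cdot\|)+d_n(\mathcal P_T;|\cdot|_Q)\le\delta_T(n).$$
The global attractors for $f\in\mathcal F$ lie in every $\mathcal M_T$, so their union has widths at most $C\exp(-c\log^3n)$.

Thus accuracy $\varepsilon$ requires only $\varepsilon^{-o(1)}$ modes, simultaneously for all initial data and all times $t\ge1$. Proposition 7 gives a conditional version in three dimensions. Section 8 shows that for $T\le\log n$ the velocity rate is optimal among equations with the same structural estimates.

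**Theorem 2 (POD).** Let $T,L\ge1$ and $r\ge2$. Let $\mu$ be any probability measure on the data $(u(0),f)$, and let $\mathbb E$ denote the average over $\mu$ and over $t\in I=[T,T+L]$. Let $\sigma_1^2\ge\sigma_2^2\ge\cdots$ be the eigenvalues of $v\mapsto\mathbb E[(u,v)u]$. Let $Z$ be spanned by the first $r$ POD modes, and let $z(T)$ be the $L^2$ projection of $u(T)$ onto $Z$. Then
$$\sum_{i>r}\sigma_i^2+\int\Big(\sup_I|u-z|^2+\int_I\|u-z\|^2dt\Big)d\mu\le C_L\,\delta_T(r).$$
If $\mu$ is invariant, the bound is $C_L\exp(-c\log^3r)$.

In particular, $\mu$ may describe one training run cut into windows of length $L$. The bound does not deteriorate with the length of the run.

**Theorem 3 (prediction for all time).** For every $r\ge r_0$ there are spaces $Z\subset X$ and $Q_r\subset Q$ of dimension at most $r$ with the properties below. They are spanned by snapshots, together with the lowest $\lfloor r/3\rfloor$ eigenfunctions of $a$ in the case of $Z$. Let $L\ge1$ and put
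$$\operatorname{err}=\|u-z\|+|p-p_r|_Q.$$

(a) Let $u$ be any solution and let $t_0\ge1$. Start $z$ from the $L^2$ projection of $u(t_0)$. Then $|u-z|$ on $[t_0,t_0+L]$, and $\operatorname{err}$ on $[t_0+1,t_0+L+1]$, are at most $C_L\exp(-c\log^2r)$.

(b) Let $z$ be any reduced solution and let $t_0\ge\log^4r$. There is a solution $(u,p)$ of the full model on $[t_0,t_0+L]$, with the same force, such that
$$\sup_{[t_0,t_0+L]}\operatorname{err}\le C_L\exp(-c\log^3r).$$

The constant in (b) does not depend on $t_0$. However long the reduced model runs, each window of its trajectory is close to a true flow. No closure term or data assimilation is used.

**Theorem 4 (thickness).** Let $S$ be a $C^k$ map, $k\ge1$, from an open subset of a Banach space into that space. Let $K$ be compact with $S(K)=K$, and suppose that $DS(x)$ is compact for every $x\in K$. Then
$$\tau(K)\le\frac{\dim_BK}{k}<\infty.$$
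In particular, $\tau(K)=0$ if $S$ is $C^\infty$. For every finite $k$, equality can occur.

Theorem 4 applies to every global attractor whose time-one map is smooth with compact derivative. It needs neither analyticity nor spatial regularity.

**Scope.** Time is not discretized. The constants deteriorate as $\nu\to0$, and we do not estimate the offline cost of selecting snapshots. For analytic data, the rates in [6, 8] are faster than ours.

## 3. Widths of holomorphic parabolic flows

The main tool is the following dimension-free estimate. The proof contracts determinants of bounded holomorphic functions. It combines volume contraction, as in [16], with composition operators on holomorphic functions, as in [17].

**Theorem 5.** Let $H$ be a finite-dimensional complex Hilbert space with norm $|\cdot|$ and open unit ball $\mathbb B$. Let $A$ be self-adjoint with eigenvalues $\lambda_j\ge a_0j^\gamma$, where $a_0,\gamma>0$. Let $F(t,w)$ be continuous on $[0,T]\times\mathbb B$ and holomorphic in $w$, with
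$$|A^{-1/2}F(t,w)|\le\epsilon|A^{1/2}w|,\qquad\epsilon=2^{-9}.$$
Let $K$ be the set of values $w(T)$ of solutions of $w'+Aw=F(t,w)$ with $w(0)\in\mathbb B$. Then, for $n\ge4$,
$$d_n(K)\le2\sqrt n\,\exp\big(-c_\gamma a_0T\log^{1+\gamma}n\big).$$

*Proof.* Write $\|w\|=|A^{1/2}w|$. Since $|w(t)|$ is nonincreasing, the flow over any time interval is a holomorphic self-map of $\mathbb B$. Let $\mathcal H$ be the set of holomorphic functions $\varphi:\mathbb B\to\mathbb C$ with $|\varphi|\le1$.

**Step 1: there are few slow monomials.** Use coordinates in an eigenbasis of $A$. Let $\mathcal G$ be spanned by the monomials $x^\alpha$ with $\alpha\cdot\lambda<E$. For every $\beta>0$,
$$\log\dim\mathcal G\le\beta E-\sum_j\log(1-e^{-\beta\lambda_j})\le\beta E+C_\gamma(\beta a_0)^{-1/\gamma}.$$
Optimizing in $\beta$ gives $\log\dim\mathcal G\le C'_\gamma(E/a_0)^{1/(1+\gamma)}$. Fix
$$E=a_0\Big(\frac{\log n}{2C_\gamma'}\Big)^{1+\gamma},$$
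so that $\dim\mathcal G\le\sqrt n\le n/2$.

**Step 2: the linear flow.** For $\varphi\in\mathcal H$ and $h>0$, define
$$\psi(x)=e^{-hE}\int_{\mathbb R}\frac{h}{\pi(h^2+t^2)}\,e^{iEt}\varphi(e^{-itA}x)\,dt.$$
This function is holomorphic on $\mathbb B$, and $|\psi|\le e^{-hE}$. The operation multiplies the Taylor coefficient of $x^\alpha$ by $e^{-hE-h|E-\alpha\cdot\lambda|}$. This factor equals $e^{-h\alpha\cdot\lambda}$ when $\alpha\cdot\lambda\ge E$. Hence
$$\varphi\circ e^{-hA}-\psi\in\mathcal G.$$

**Step 3: the nonlinear flow.** Let $\Phi$ be the flow over an interval of length $h$, relabelled as $[0,h]$. We claim that
$$|\varphi(\Phi x)-\varphi(e^{-hA}x)|\le8\epsilon\qquad(x\in\mathbb B,\ \varphi\in\mathcal H).\tag{3}$$

Let $w$ be the solution starting at $x$, and let $v(t)=e^{-tA}x$. Put
$$y=v(h),\qquad e=w(h)-y,\qquad D=1-|y|^2,$$
$$I^2=\int_0^h\|v\|^2dt,\qquad J^2=\int_0^h\|w\|^2dt.$$
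The energy identity for $v$ gives $I^2\le D/2$. The energy inequality for $w-v$ gives
$$|e|^2+\int_0^h\|w-v\|^2dt\le\epsilon^2J^2.$$
Thus $J\le I+\epsilon J$, so $J\le2I$ and $|e|^2\le2\epsilon^2D$. By Duhamel's formula,
$$|\langle e,y\rangle|=\Big|\int_0^h\langle F(t,w(t)),e^{-2(h-t)A}v(t)\rangle\,dt\Big|\le\epsilon JI\le\epsilon D.$$
Consequently, for complex $\zeta$ with $|\zeta|\le1/(4\epsilon)$,
$$|y+\zeta e|^2\le1-D+D/2+D/8<1.$$
The Schwarz lemma, applied to $\zeta\mapsto\varphi(y+\zeta e)-\varphi(y)$, proves (3).

If $hE\ge5$, Steps 2 and 3 give a decomposition into holomorphic functions
$$\varphi\circ\Phi=g+\rho,\qquad g\in\mathcal G,\quad|g|\le2,\quad|\rho|\le\tfrac1{32}.\tag{4}$$

**Step 4: determinants contract.** For $K'\subset\mathbb B$, put
$$\Delta(K')=\sup\big\{|\det(\varphi_i(x_j))_{i,j=1}^n|:\varphi_i\in\mathcal H,\ x_j\in K'\big\}.$$
Insert (4) in each row of $\det(\varphi_i(\Phi x_j))$ and expand by multilinearity. A term with more than $n/2$ rows from $\mathcal G$ vanishes, because those rows are linearly dependent. Therefore
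$$\Delta(\Phi K')\le2^n\,2^{n/2}\,32^{-n/2}\Delta(K')=2^{-n}\Delta(K').$$
Hadamard's inequality gives $\Delta(\mathbb B)\le n^{n/2}$. Divide $[0,T]$ into $m=\lfloor TE/5\rfloor$ equal intervals. We obtain $\Delta(K)\le n^{n/2}2^{-nm}$, which also holds if $m=0$.

Finally, let $0<\delta<d_n(K)$. Choose $x_1,\dots,x_n\in K$, each at distance more than $\delta$ from the span of its predecessors. Let $e_i$ be their Gram–Schmidt vectors and take $\varphi_i=\langle\cdot,e_i\rangle$. The resulting matrix is triangular, so $\Delta(K)\ge\delta^n$. Hence $d_n(K)\le\sqrt n\,2^{-m}$. ∎

## 4. Uniform estimates for the flow

The estimates in this section are classical in type. We prove them to show that they use no elliptic regularity, only the inequality $a(v,v)\ge\nu|\nabla v|^2$. They therefore apply to reduced models with the same constants. For now the space dimension is $d\in\{2,3\}$.

Write (2) as $u'+Au+B(u,u)=\Pi f$, where $\Pi$ is the $L^2$ projection onto the closure of $X$. Put $|v|_\theta=|A^\theta v|$, so that $\|v\|=|v|_{1/2}$. The min–max principle, applied in a cube containing $\Omega$, gives
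$$\lambda_j(A)\ge cj^{2/d}.\tag{5}$$
Since $\|v\|_{L^6}\le C\|v\|$, interpolation gives $\|v\|_{L^3}\le C|v|_{1/4}$. Hölder's inequality and integration by parts then give
$$|b(u,v,w)|\le C\|u\|\,\|v\|\,|w|_{1/4}.\tag{6}$$
The weaker norm in (6) may instead be placed on $u$ or on $v$.

We have $\|e^{-tA}g\|\le t^{-1/2}|g|$ and $\|e^{-tA}g\|\le t^{-3/4}|g|_{-1/4}$. Suppose that two solutions satisfy $\|u\|,\|\tilde u\|\le R'$ on $[t,t+\frac14]$. Duhamel's formula, (6) and the singular Gronwall lemma [18, Lemma 7.1.1] yield
$$\|(u-\tilde u)(t+\tfrac14)\|\le C_{R'}\big(|(u-\tilde u)(t)|+|f-\tilde f|\big).\tag{7}$$

**Lemma 6.** Let $d=2$. Every solution satisfies $|u(t)|\le R$ for $t\ge0$, and
$$\|u(t)\|+\|u'(t)\|+|u(t)|_{3/4}\le C\qquad(t\ge\tfrac12).$$
On $[\frac12,\infty)$, the derivative $u'$ is Lipschitz in $|\cdot|_{-1/2}$ and $\frac12$-Hölder in $L^2$, with constant $C$. If $\|u(0)\|\le R'$, then $\|u(t)\|\le C_{R'}$ for all $t\ge0$.

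*Proof.* It suffices to treat finite-dimensional $X$, since the bounds pass to the Galerkin limit. The energy identity gives $|u|\le R$ and $\int_t^{t+2}\|u\|^2\le C$. Ladyzhenskaya's inequality and Young's inequality give
$$|b(w,u,w)|\le\tfrac12\|w\|^2+C(1+|u|^2)\|u\|^2|w|^2.\tag{8}$$
Differentiating (2), we find that $y=|u'|^2$ satisfies
$$y'+\|u'\|^2\le C\|u\|^2y.\tag{9}$$

Suppose that $\|u(t_1)\|\le R'$. For $0\le t-t_1\le1$, Duhamel's formula gives
$$\|u(t)\|\le R'+C(t-t_1)^{1/4}\Big(1+\sup_{[t_1,t]}\|u\|^2\Big).$$
So $\|u\|\le R'+1$ on an interval $[t_1,t_1+h]$ with $h=h(R')>0$. There $|u'|_{-1/2}\le C_{R'}$, and hence $y\le C_{R'}\|u'\|$. Now (9) becomes $y'+c_{R'}y^2\le C_{R'}y$, which implies
$$y(t)\le C_{R'}/(t-t_1).$$
Gronwall's lemma in (9) extends this bound to $(t_1,t_1+2]$. Since $\|u\|^2=(f-u',u)$, we also obtain $\|u\|\le C_{R'}$ on $[t_1,t_1+2]$.

For $t\ge\frac14$, there is $t_1\in[t-\frac14,t-\frac18]$ with $\|u(t_1)\|\le C$. Therefore $\|u(t)\|+|u'(t)|\le C$. Together with the case $t_1=0$, this proves the last assertion.

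Applying (7) to $u$ and its time translates gives $\|u'(t)\|\le C$ for $t\ge\frac12$. The equation and (6) now bound $|u|_{3/4}$ and show that $u'$ is Lipschitz in $|\cdot|_{-1/2}$. The Hölder bound follows from $|g|^2\le|g|_{-1/2}\|g\|$. ∎

## 5. Proof of Theorem 1

**Proposition 7.** Let $d\in\{2,3\}$ and $T\ge\frac12$. Consider any family of solutions of (2) in $C([0,T];X)$ with $f\in\mathcal F$ and $\|u(t)\|\le R'$. Then, with constants depending also on $R'$,
$$d_n(\{u(T)\};L^2)\le C\exp\big(-c\min\{T,\log n\}\log^{1+2/d}n\big).$$

*Proof.* First let $X$ be finite-dimensional. Include the force in the state, so that $U=(u,f)\in X\oplus\operatorname{span}\mathcal F$. Define the norms $|U|_\theta$ using $\mathbf A=A\oplus I$, which still satisfies (5).

Let $k$ be an integer with $1\le k\le2T$. We use only the last $k/2$ units of time, relabelled as $[0,k/2]$.

**Step 1: solutions near a given one.** Fix a member $\bar U$ of the family. The difference $W=(w,g)=U-\bar U$ satisfies
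$$W'+\mathbf AW=G(t,W):=\big(\Pi g-B(\bar u,w)-B(w,\bar u)-B(w,w),\ g\big).$$
Extend this polynomial to complex $W$. By (6),
$$|G(t,W)|_{-1/4}\le C_1\big(|W|_{1/2}+|W|_{1/2}^2\big).$$
Put $W=\rho(t)V$ with $\rho(t)=\rho_0e^{\kappa(t-k/2)}$. Then
$$V'+(\mathbf A+\kappa)V=F(t,V):=G(t,\rho V)/\rho.$$
Write $N_V=|(\mathbf A+\kappa)^{1/2}V|_{1/4}$. If $|V|_{1/4}<1$, then
$$|V|_{1/2}^2\le|V|_{1/4}|V|_{3/4}\le\min\{\kappa^{-1/2}N_V^2,\ N_V\}.$$
Hence
$$|(\mathbf A+\kappa)^{-1/2}F|_{1/4}\le|F|_{-1/4}\le C_1(\kappa^{-1/4}+\rho_0)N_V.$$
Fix $\kappa$ and $\rho_0$ so that the last coefficient is at most $2^{-9}$.

Apply Theorem 5 on $[k/4,k/2]$, with Hilbert norm $|\cdot|_{1/4}$ and operator $\mathbf A+\kappa$. It covers all members with $|W(k/4)|_{1/4}<\rho_0e^{-\kappa k/4}$. Take real and imaginary parts of the approximating space and add $\bar U(k/2)$. For $m\ge4$, the final states of these members then lie within
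$$C\sqrt m\,\exp(-ck\log^{1+2/d}m)\tag{10}$$
of a real space of dimension at most $2m+1$.

**Step 2: covering the family.** A set of $|\cdot|_{1/2}$-diameter at most $1$ splits into at most $N(\eta)$ sets of $|\cdot|_{1/4}$-diameter at most $\eta$. To see this, discard the high eigenmodes and cover the rest. By (5), $N(\eta)$ is independent of $X$.

Split the family into boundedly many classes of $|\cdot|_{1/4}$-diameter at most $\rho_0/2$ at time $0$. Suppose that a class has diameter at most $\eta$ at time $i/4$. By (7), its $|\cdot|_{1/2}$-diameter at time $(i+1)/4$ is at most $C\eta$. It therefore splits into boundedly many classes of $|\cdot|_{1/4}$-diameter at most $e^{-\kappa/4}\eta$.

At time $k/4$ we have at most $N^{k+1}$ classes, for a constant $N\ge2$, and Step 1 applies to each. So a space of dimension at most $N^{k+1}(2m+1)$ approximates all final states with error (10). For large $n$, choose
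$$k=\Big\lfloor\min\Big\{2T,\frac{\log n}{4\log N}\Big\}\Big\rfloor,\qquad m=\lfloor\sqrt n/3\rfloor.$$
The dimension is then at most $n$, and (10) gives the claim. Bounded $n$ is covered by enlarging $C$.

**Step 3: infinite-dimensional $X$.** The spectral Galerkin approximations of a solution in $C([0,T];X)$ converge in that space, by the Duhamel argument used for (7). The set of final states is precompact in $L^2$. Apply the result just proved, with $R'+1$, to Galerkin approximations of finitely many solutions whose final states form an $\eta$-net. Then let $\eta\to0$. ∎

We return to $d=2$. For each solution and each $t\ge T$, restrict the solution to $[t-T+\frac12,t]$. Lemma 6 and Proposition 7, applied to this family, give
$$d_n(\mathcal M_T;L^2)\le\delta_T(n).$$
From now on we use that taking a fixed positive power of $\delta_T(n)$, or replacing $n$ by $Cn^2$, changes only its constants.

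**Velocity.** Suppose that a set is bounded in $|\cdot|_{\theta+1/4}$ and lies within $\varepsilon$ of an $n$-dimensional space in $|\cdot|_{\theta-1/2}$. Project that space onto the eigenmodes with $\lambda_j\le\Lambda$, where $\Lambda=\varepsilon^{-4/3}$. The error in $|\cdot|_\theta$ is then at most
$$\Lambda^{1/2}\varepsilon+C\Lambda^{-1/4}\le C\varepsilon^{1/3}.\tag{11}$$
Taking $\theta=\frac12$ proves the velocity bound.

**Pressure.** Let $E\subset X$ be an $n$-dimensional space achieving the velocity bound. By the equation and (6), every $u'(t)$ with $t\ge T$ is within $\delta_T(n)$, in $|\cdot|_{-1/2}$, of the span of $\Pi\mathcal F$, $AE$ and $B(E,E)$. This span has dimension at most $Cn^2$. By Lemma 6 and (11) with $\theta=0$, the set of these derivatives has $L^2$ widths at most $\delta_T(n)$.

Let $Q_s$ be $Q/\ker s$ with inner product $s$. The map
$$\iota q=((q,\operatorname{div}\cdot),q)$$
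is an isometry from $Q$ onto a closed subspace of the Hilbert space $Y'\times Q_s$. Equation (1) says that $\iota p=(\ell_u,\pi_u)$.

This pair is a sum of bounded linear functions of $u'\in L^2$, $f$ and $u\in X$, and a bounded quadratic function of $u$. Substitute the approximations of $u$ and $u'$. The pair then lies within $\delta_T(n)$ of a fixed space of dimension at most $Cn^2$. Projecting that space orthogonally onto $\iota Q$ proves the pressure bound. ∎

## 6. Reduced models

**Lemma 8.** Let $u$ be a solution, and let $I=[t_0,t_0+L]$ with $t_0,L\ge1$. Suppose that $\operatorname{dist}_X(u(t),Z)\le\varepsilon$ on $I$. Every reduced solution on $I$ with the same force satisfies
$$\sup_I|u-z|+\|u-z\|_{L^2(I;X)}\le Ce^{CL}\big(|u(t_0)-z(t_0)|+\varepsilon^{1/2}\big).$$

*Proof.* We may assume $0<\varepsilon\le C$. Put $h=\min\{1,\varepsilon^{1/2}\}$. Interpolate $u$ linearly in time on a uniform grid with step in $[h/2,h]$. Let $\tilde u$ be the $a$-orthogonal projection of this interpolant onto $Z$. Lemma 6 gives
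$$\|\tilde u\|\le C,\qquad\|u-\tilde u\|\le\varepsilon+Ch,\qquad|u'-\tilde u'|_{-1/2}\le C(h+\varepsilon/h).$$
So $\tilde u$ satisfies (2) up to a residual $\rho$ with $|\rho|_{-1/2}\le C\varepsilon^{1/2}$. For $\phi=\tilde u-z\in Z$,
$$\tfrac12\tfrac d{dt}|\phi|^2+\|\phi\|^2=\langle\rho,\phi\rangle-b(\phi,\tilde u,\phi)\le C\varepsilon^{1/2}\|\phi\|+C|\phi|^{1/2}\|\phi\|^{3/2}.$$
Young's inequality and Gronwall's lemma finish the proof. ∎

We also use an elementary inequality. If $g\ge0$ is bounded and Lipschitz with constant $C$ on an interval $I$ of length at least $1$, then
$$\sup_Ig\le C\Big(\int_Ig^2\Big)^{1/3}.\tag{12}$$

### Proof of Theorem 2

POD minimizes the mean square $L^2$ error. Hence
$$\sum_{i>r}\sigma_i^2\le d_r(\mathcal M_T;L^2)^2\le\delta_T(r).$$

Let $\varphi_i$ be the modes with $\sigma_i>0$. The coefficients $(u,\varphi_i)/\sigma_i$ are orthonormal for $\mathbb E$. As in [3], it follows that
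$$\mathbb E\operatorname{dist}_X(u,Z)^2\le\sum_{i>r}\sigma_i^2\|\varphi_i\|^2,\qquad\sum_i\sigma_i^2|\varphi_i|_{3/4}^2=\mathbb E|u|_{3/4}^2\le C.$$
Since $\|\varphi_i\|^2\le|\varphi_i|_{3/4}^{4/3}$, Hölder's inequality bounds the first sum by $C(\sum_{i>r}\sigma_i^2)^{1/3}$.

For each solution, put $\varepsilon_u=\sup_I\operatorname{dist}_X(u(t),Z)$. Inequality (12) and Jensen's inequality give $\int\varepsilon_u\,d\mu\le C_L\delta_T(r)$. By Lemma 8, the squared error for that solution is at most $C_L\varepsilon_u$. This proves the estimate.

If $\mu$ is invariant, the quantity estimated does not depend on $T$, so we may take $T\ge\log r$. ∎

### Proof of Theorem 3

We use the following result [19, Corollary 3.3]. For a compact set $K$ in the unit ball of a Hilbert space, $2m$ steps of the weak greedy algorithm with parameter $\frac12$ select elements whose span approximates $K$ within $2\sqrt{2d_m(K)}$. The elements may be taken from a dense subset of $K$.

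Put $T=c_0\log r$, with $c_0$ chosen below. Select $\lfloor r/3\rfloor$ greedy snapshots from each of $\mathcal M_1$ and $\mathcal M_T$. Let $Z$ be spanned by these and by the lowest $\lfloor r/3\rfloor$ eigenfunctions of $A$, or all of them if there are fewer. Select $Q_r$ greedily from $\mathcal P_1$ and $\mathcal P_T$ in the same way.

By Theorem 1, these spaces approximate $\mathcal M_1,\mathcal P_1$ within $\delta_1(r)$, and $\mathcal M_T,\mathcal P_T$ within $\varepsilon=\delta_T(r)$. Lemma 8 now gives (a) in the norms $L^\infty(L^2)$ and $L^2(X)$.

**Step 1: the reduced flow approaches $\mathcal M_T$.** Fix $f$, and let $\mathcal M$ be the part of $\mathcal M_T$ generated by this force. It is positively invariant. Put
$$D(t)=\operatorname{dist}_{L^2}(z(t),\mathcal M).$$

Fix $t\ge1$ and let $I=[t,t+T+1]$. Let $y$ be the full solution with $y(t)=z(t)$, and put $e=y-z$. Lemma 6, applied first to $z$ and then to $y$, gives $\|z\|+\|y\|\le C$ on $I$.

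Compare both $y$ and $z$ with a full solution starting at a nearly closest point of $\mathcal M$. For $z$ use Lemma 8. For $y$ use the same energy estimate with zero residual. This gives
$$\|e\|_{L^2(I;X)}\le Ce^{CT}(D(t)+\varepsilon^{1/2}).\tag{13}$$

Write $e=e_1+e_2$, where $e_1$ is the projection onto the selected eigenfunctions. By (5),
$$|e_2|\le Cr^{-1/2}\|e\|,\qquad|e_2|_{1/4}\le Cr^{-1/4}\|e\|.$$
Since $e_1\in Z$, it is a test function for both models. By (6),
$$
\begin{aligned}
\tfrac12\tfrac d{dt}|e_1|^2+\|e_1\|^2&=-b(e,y,e_1)-b(z,e,e_1)\\
&\le C\big(|e_1|^{1/2}\|e_1\|^{1/2}+r^{-1/4}\|e\|\big)\|e_1\|.
\end{aligned}
$$
As $e(t)=0$, Gronwall's lemma gives $\sup_I|e_1|\le Ce^{CT}r^{-1/4}\|e\|_{L^2(I;X)}$.

Choose $t'\in[t+T,t+T+1]$ with $\|e(t')\|\le\|e\|_{L^2(I;X)}$. Because $|y(t)|\le R$, we have $y(t')\in\mathcal M$. Using (13), we obtain
$$D(t')\le|e(t')|\le C_2e^{C_2T}r^{-1/4}(D(t)+\varepsilon^{1/2}).$$
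Take $c_0=1/(8C_2)$. Take $r_0$ so large that $T\ge1$ and $C_2r^{-1/8}\le\frac12$ for $r\ge r_0$. Iterating from time $1$ produces times $t^{(j)}$, with gaps between $T$ and $T+1$, such that
$$D(t^{(j)})\le2R\,2^{-j}+\varepsilon^{1/2}.$$

Given $t_0\ge\log^4r$, take the last $t^{(j)}\le t_0$. Then $j\ge c\log^3r$. Apply Lemma 8 on $[t^{(j)},t_0+L]$, with $u$ starting at a nearly closest point of $\mathcal M$. The additional factor $e^{CT}$ is only a power of $r$. This proves (b) in $L^\infty(L^2)$ and $L^2(X)$.

**Step 2: pointwise norms and pressure.** On the intervals where $\operatorname{err}$ is to be bounded, both $u$ and $z$ satisfy Lemma 6. Inequality (12) turns the $L^2(X)$ bound into a pointwise bound on $\|u-z\|$.

Also, $u'-z'$ is $\frac12$-Hölder in $L^2$. Comparison with a difference quotient gives
$$|u'-z'|\le C\big(h^{-1}\sup|u-z|+h^{1/2}\big)\qquad(0<h\le\tfrac12).$$
Hence $|u'-z'|\le C\sup|u-z|^{1/3}$.

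Finally, $\iota p_r$ is the orthogonal projection of $(\ell_z,\pi_z)$ onto $\iota Q_r$, while $\iota p=(\ell_u,\pi_u)$. Therefore
$$|p-p_r|_Q\le\operatorname{dist}_Q(p,Q_r)+C\big(|u'-z'|+\|u-z\|\big).$$
This completes both parts. ∎

## 7. Proof of Theorem 4

Mañé's theorem [20] states that a compact invariant set of a $C^1$ map with compact derivative has finite box dimension. Fix $D>\dim_BK$ and $\theta\in(0,1)$. In this section, constants depend on $S,K,k,D,\theta$.

Let $\Lambda\ge2$ be a Lipschitz constant for $S$ on $K$. The family $\{DS(x):x\in K\}$ is a compact set of compact operators. So there is a finite-dimensional space $F$ with
$$\operatorname{dist}(DS(x)v,F)\le\theta|v|\qquad\text{for all }x\in K\text{ and all }v.\tag{14}$$

For small $\delta>0$, put $m=\lceil k\log\delta/\log\theta\rceil$. Then
$$\theta^m\le\delta^k,\qquad\Lambda^{km}\le\Lambda^k\delta^{-\eta},\qquad\text{where }\eta=\frac{k^2\log\Lambda}{\log(1/\theta)}.$$
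Cover $K$ by at most $C\delta^{-(1+\eta)D}$ balls of radius $\delta\Lambda^{-km}$ centred in $K$. Fix one centre $x$. For $y\in K$ in that ball, put $w_t=S^ty-S^tx$. Then $|w_t|\le\delta$ for $0\le t\le km$.

**Claim.** For $1\le j\le k$ and $(j-1)m\le t\le km$, there is a space $E_t^j$, independent of $y$, with
$$\dim E^j_t\le Cm^C,\qquad\operatorname{dist}(w_t,E^j_t)\le C\delta^j.$$

For $j=1$, take $E^1_t=\{0\}$. Suppose that the claim holds for some $j<k$. The derivatives of $S$ up to order $k$ are bounded near $K$. Taylor's formula gives
$$w_{t+1}=L_tw_t+N_t(w_t)+O(\delta^k),$$
where $L_t=DS(S^tx)$ and $N_t$ collects the terms of degrees $2,\dots,k-1$.

Let $G_t=\operatorname{span}N_t(E^j_t)$. Its dimension is at most $(1+\dim E_t^j)^k$. On a ball of radius $C\delta$ about $0$, the polynomial $N_t$ has Lipschitz constant $O(\delta)$. Hence
$$\operatorname{dist}(N_t(w_t),G_t)\le C\delta^{j+1}.$$

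Start with $E^{j+1}_{(j-1)m}=\{0\}$ and define
$$E^{j+1}_{t+1}=F+L_tE^{j+1}_t+G_t.$$
These dimensions remain polynomial in $m$. By (14), the distances $\varepsilon_t=\operatorname{dist}(w_t,E_t^{j+1})$ satisfy
$$\varepsilon_{t+1}\le\theta\varepsilon_t+C\delta^{j+1}.$$
For $t\ge jm$ this gives $\varepsilon_t\le\theta^m\delta+C\delta^{j+1}\le C\delta^{j+1}$, proving the claim.

Add the spaces $E^k_{km}+\operatorname{span}\{S^{km}x\}$ over all centres. The sum approximates $S^{km}K=K$ within $C\delta^k$. Its dimension is at most $C\delta^{-(1+\eta)D}\log^C(1/\delta)$. Thus $\tau(K)\le(1+\eta)D/k$. Now let $\theta\to0$ and $D\downarrow\dim_BK$.

For equality, take a nonzero smooth bump $\chi$ supported in $(0,1)$ and orthonormal vectors $e_{j,i}\in\ell^2$. The function
$$g(x)=\sum_{j\ge1}\ \sum_{0\le i<2^j}j^{-1}2^{-jk}\chi(2^jx-i)\,e_{j,i}$$
is $C^k$. Its graph over $[0,1]$ has box dimension $1$ and is invariant under $S(x,y)=(x,g(x))$, whose derivative has rank one. The projection of the graph onto level $j$ contains $2^j$ orthogonal vectors of length $cj^{-1}2^{-jk}$. So its thickness is at least $1/k$. ∎

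## 8. Optimality of the rate

The velocity part of Theorem 1 used only (5), (6), (8) and the identity $b(u,v,v)=0$. These properties allow no better rate when $T\le\log n$.

**Proposition 9.** There is an equation $u'+Au+B(u,u)=0$ on a Hilbert space, with $\lambda_j(A)\asymp j$, with $B$ bounded and bilinear, and with $(B(u,v),v)=0$, such that for $R=2$
$$d_n(\mathcal M_T)\ge\exp(-CT\log^2n)\qquad(T\ge1,\ n\ge2).$$

*Proof.* Let $u=(x,y)\in\ell^2\oplus\ell^2$, with indices starting at $0$. Let $A$ multiply $x_j$ by $j+1$ and $y_m$ by $m+1$. Define $J_je_m=e_{m+2^j}$ if the $j$th binary digit of $m$ is $0$, and $J_je_m=-e_{m-2^j}$ otherwise. Each $J_j$ is a skew-symmetric isometry. Set
$$B((x,y),(\tilde x,\tilde y))=\Big(0,\ -\sum_j2^{-j}x_jJ_j\tilde y\Big).$$

Let $k=\lfloor\log_2n\rfloor+1$ and choose signs $\epsilon_0,\dots,\epsilon_{k-1}$. Start from $y(0)=e_0$, with $x_j(0)=\epsilon_j2^{-j-2}$ for $j<k$ and $x_j(0)=0$ otherwise. Put $\xi_j(t)=4^{-j-1}e^{-(j+1)t}$ and solve
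$$\alpha_j'=-\xi_j\beta_j,\qquad\beta_j'=-2^j\beta_j+\xi_j\alpha_j,\qquad\alpha_j(0)=1,\quad\beta_j(0)=0.$$
For $m=\sum_{j\in I}2^j<2^k$, direct substitution shows that
$$y_m(t)=e^{-t}\prod_{j\in I}\epsilon_j\beta_j(t)\prod_{j<k,\ j\notin I}\alpha_j(t).$$
Since $\alpha_j^2+\beta_j^2\le1$, we have $\alpha_j\ge1-\int_0^\infty\xi_j\ge\frac34$. Duhamel's formula then gives $\beta_j(T)\ge2^{-j-2}\xi_j(T)$. Hence
$$y_m(T)=c_m\prod_{j\in I}\epsilon_j,\qquad c_m\ge e^{-CTk^2},$$
where $c_m$ does not depend on the signs.

Given a space of dimension $n<2^k$, choose a unit vector $v$ orthogonal to it and supported on the coordinates $y_0,\dots,y_{2^k-1}$. The average of $(u(T),v)^2$ over all signs is $\sum_m c_m^2v_m^2\ge e^{-2CTk^2}$. So some $u(T)$ is at distance at least $e^{-CTk^2}$ from the space. ∎

We do not know whether these rates are optimal for the Navier–Stokes nonlinearity itself, or whether the exponent $3$ is optimal for attractors.
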